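\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\Mf}{\mathcal Mf_m^+}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Operators commuting with Lie derivatives]{A short proof of the
classification of multilinear operators commuting with Lie derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected oriented manifold of dimension at least two, and
consider separately continuous multilinear operators on compactly supported
sections of natural vector bundles over $M$. \v Cap and Slov\'ak proved that
those which commute with Lie derivatives are built from local natural
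operators and integration, and that they form a finite dimensional space
independent of $M$. We give a short and elementary proof. An operator is
viewed as a functional with a support in a power of $M$, and this support is
removed one diagonal at a time. The local pieces are found by evaluating them
on polynomials.
\end{abstract}

\maketitle

\section{Almost natural operators}

This section fixes the notation and states the theorem, which is due to
\v Cap and Slov\'ak \cite[1.9]{CS2}. The terminology is theirs. Our general
reference for natural bundles is \cite{KMS}.

\begin{point}\label{bundles}\textbf{Natural vector bundles.}
Let $\Mf$ be the category of oriented $m$-manifolds (Hausdorff, second
countable, without boundary) and orientation preserving local
diffeomorphisms. A natural vector bundle $F$ on $\Mf$ is associated to a
finite dimensional representation of some jet group $G^{\ell+}_m$, the group
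of $\ell$-jets at $0$ of orientation preserving diffeomorphisms of $\R^m$
fixing $0$, see \cite{PT}, \cite{ET}. The spaces $\Gamma(FM)$ and
$\Gamma_c(FM)$ of smooth and of compactly supported smooth sections carry
their usual Fr\'echet and inductive limit topologies.

The Lie derivative $\Lie_Xs$ is the derivative at time zero of the pullback of
$s$ by the flow of $X$. Its support lies in $\supp X\cap\supp s$. Put
$F^\vee=F^*\otimes\Lambda^mT^*$, so that $F^{\vee\vee}=F$. For
$u\in\Gamma(F^\vee M)$ and $t\in\Gamma_c(FM)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M\langle\Lie_Xu,t\rangle=-\int_M\langle u,\Lie_Xt\rangle .
\end{equation}
A multilinear operator $D$ \emph{commutes with Lie derivatives} if, for all
vector fields $X$ and all arguments,
\begin{equation}\label{commute}
\Lie_X\bigl(D(s_1,\dots,s_q)\bigr)=\sum_{i=1}^qD(s_1,\dots,\Lie_Xs_i,\dots,s_q).
\end{equation}
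\end{point}

\begin{point}\textbf{Natural operators.}
A $q$-linear \emph{natural operator} $P\colon F_1\times\dots\times F_q\to F$
is a family of $q$-linear differential operators $P_M$ of some finite order
which commutes with pullback by the morphisms of $\Mf$. It is determined by
$P_{\R^m}$, and differentiation along flows shows that it satisfies
\eqref{commute}. For $q=0$ it is a section killed by all Lie derivatives, that
is, an \emph{absolutely invariant section}. In \cite{CS2} only locality is
required, and finite order is deduced from a Peetre theorem. Requiring it from
the start can only strengthen the conclusion of Theorem \ref{main}.
\end{point}

\begin{definition}\label{almost}
Fix natural vector bundles $E_1,\dots,E_k,E$, and put
\[
n=k+1,\qquad E_n=E^\vee .
\]
For $B\subset\{1,\dots,n\}$ write $s_B=(s_i)_{i\in B}$. If $B$ is nonempty
with largest element $b$, let $\N_B$ be the space of multilinear natural
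operators $\prod_{i\in B\setminus\{b\}}E_i\to E_b^\vee$. For $P\in\N_B$ and
compactly supported sections put
\[
\lambda_P(s_B)=\int_M\langle P_M(s_{B\setminus\{b\}}),s_b\rangle .
\]
Let $\pi=\{B_1,\dots,B_r\}$ be a partition of $\{1,\dots,n\}$ with
$n\in B_r$, and put $\N_\pi=\N_{B_1}\otimes\dots\otimes\N_{B_r}$. The elements
of $\N_{B_r}$ have values in $E_n^\vee=E$. So
$c=P_1\otimes\dots\otimes P_r\in\N_\pi$ defines an operator
\[
D_c(s_1,\dots,s_k)=\lambda_{P_1}(s_{B_1})\cdots\lambda_{P_{r-1}}(s_{B_{r-1}})\,
(P_r)_M(s_{B_r\setminus\{n\}})
\]
with values in $\Gamma(EM)$. We extend $c\mapsto D_c$ linearly to $\N_\pi$.
An \emph{almost natural operator} is a sum $\sum_\pi D_{c_\pi}$ with
$c_\pi\in\N_\pi$. This is the notion of \cite[1.7]{CS2}, where
$B_r\setminus\{n\}$ is called $J$.
\end{definition}

Almost natural operators commute with Lie derivatives by \eqref{stokes} and
\eqref{commute}. They are also jointly continuous. Indeed, differential
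operators are, and if $P$ has order $N$ then
$|\lambda_P(s_B)|\le\prod_{i\in B}\sup_M(w\,|j^Ns_i|)$ for fiber norms on the
jet bundles and a sufficiently large continuous weight $w$. Each factor is a
continuous seminorm on $\Gamma_c(E_iM)$.

\begin{theorem}[\v Cap--Slov\'ak]\label{main}
Let $M$ be a connected oriented manifold of dimension $m\ge2$. Every
separately continuous $k$-linear operator
\[
D\colon\Gamma_c(E_1M)\times\dots\times\Gamma_c(E_kM)\to\Gamma(EM)
\]
commuting with Lie derivatives has the form $D=\sum_\pi D_{c_\pi}$ with unique
$c_\pi\in\N_\pi$, and each $\N_\pi$ is finite dimensional. Hence these
operators are almost natural and jointly continuous, and they form a finite
dimensional space $\bigoplus_\pi\N_\pi$ which does not depend on $M$.
\end{theorem}

The proof in \cite{CS2} is the only one of the general statement known to us.
It is an induction on $k$ through operators with values in presheaves of
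operators, during which the locality of all partial operators has to be
tracked. It also uses the Schwartz kernel theorem, the structure of
distributions supported on a diagonal, the multilinear Peetre theorem and an
estimate for Casimir eigenvalues. None of this is needed below. Our analytic
input consists of two facts: a distribution on $\R^m$ whose derivatives of
some order all vanish is a polynomial, and polynomials are dense in
$C^\infty(\R^m)$, see \cite[Chapter 15]{Tr} for the latter.

\section{Functionals and their supports}

We first put the arguments and the value of an operator on the same footing.
The resulting functional has a support, which can be defined without a kernel.

\begin{definition}\label{functionals}
A multilinear map $\lambda\colon\prod_{i\in B}\Gamma_c(E_iM)\to\R$ is an
\emph{invariant functional} if it is separately continuous and
\[
\sum_{i\in B}\lambda(\dots,\Lie_Xs_i,\dots)=0
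\]
for all vector fields $X$. Since the $s_i$ have compact supports, it suffices
to check this for compactly supported $X$. We call $\lambda$ \emph{weakly
local} if $\lambda(s_B)=0$ whenever $\bigcap_{i\in B}\supp s_i=\emptyset$.
Each $\lambda_P$ is a weakly local invariant functional.

An operator $D$ as in Theorem \ref{main} is determined by
\[
\lambda_D(s_1,\dots,s_n)=\int_M\langle D(s_1,\dots,s_k),s_n\rangle ,
\]
which is an invariant functional by \eqref{stokes}. For $D=D_c$ we denote it
by $\lambda_c$. If $c=P_1\otimes\dots\otimes P_r$, then
$\lambda_c=\prod_j\lambda_{P_j}(s_{B_j})$.
\end{definition}

\begin{definition}
A \emph{box} is a product $U_1\times\dots\times U_n$ of open subsets of $M$.
An $n$-linear functional $\lambda$ \emph{vanishes on} this box if
$\lambda(s_1,\dots,s_n)=0$ whenever $\supp s_i\subset U_i$ for all $i$. The
closed set $\supp\lambda\subset M^n$ is the complement of the union of all
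boxes on which $\lambda$ vanishes. Clearly
$\supp(\lambda\pm\lambda')\subset\supp\lambda\cup\supp\lambda'$.
\end{definition}

\begin{lemma}\label{support}
If $K=\prod_i\supp s_i$ does not meet $\supp\lambda$, then
$\lambda(s_1,\dots,s_n)=0$.
\end{lemma}

\begin{proof}
Choose a metric on $M$ and give $M^n$ the maximum metric. The compact set $K$
is covered by boxes on which $\lambda$ vanishes. Let $\delta$ be a Lebesgue
number of this cover. By a partition of unity, each $s_i$ is a finite sum of
sections whose supports lie in $\supp s_i$ and have diameter less than
$\delta$. In the multilinear expansion of $\lambda(s_1,\dots,s_n)$, every term
is then supported in one of the boxes, so it is zero.
\end{proof}

\section{Weakly local functionals}

Next we determine the weakly local invariant functionals in a chart. This
classification is proved in \cite[Section 3]{CS2}, where it is credited to
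\cite{Ki}. We compute the functional on polynomials and then approximate, a
device also used for a different equivariance problem in \cite{CDF}. The order
is bounded by means of homotheties. This is standard for completely reducible
representations, see \cite[1.6]{CS2} and \cite[Section 2]{KT}, and when phrased
in terms of eigenvalues it works for all representations. Step 4 reproves an
easy case of the main result of \cite{CS1}.

\begin{proposition}\label{local}
The space $\N_B$ is finite dimensional. If $U\cong\R^m$ in $\Mf$, then
$P\mapsto\lambda_P$ is an isomorphism from $\N_B$ onto the space of weakly
local invariant functionals on $\prod_{i\in B}\Gamma_c(E_iU)$.
\end{proposition}

\begin{proof}
We may take $U=\R^m$. The map is injective, since $\lambda_P$ determines
$P_{\R^m}$. To ease the notation, let $B=\{1,\dots,q,b\}$ with $q\ge0$.

Trivialize the bundles by means of translations. Sections of $E_i$ and of
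$E_b^\vee$ become functions with values in the fibers $V_i$ and $V$ over $0$,
and $\Lie_{\partial_j}=\partial_j$. Homotheties normalize the translations, so
they act by the same linear map on all fibers. For the Euler field
$Z=\sum x^j\partial_j$ we therefore have
\[
\Lie_Z=\textstyle\sum x^j\partial_j+A_i\ \text{ on }E_i,\qquad
\Lie_Z=\sum x^j\partial_j+A\ \text{ on }E_b^\vee,
\]
with constant endomorphisms $A_i$ and $A$. Let $\mu$ be a weakly local
invariant functional.

\smallskip
\emph{Step 1. Arguments with arbitrary support.}
For smooth sections $s=(s_1,\dots,s_q)$ and $t\in\Gamma_c(E_b\R^m)$ put
\[
T(s)(t)=\mu(\chi s_1,\dots,\chi s_q,t),
\]
where $\chi\in C^\infty_c(\R^m)$ equals $1$ near $\supp t$. By weak locality
this does not depend on $\chi$. Thus $T(s)$ is a $V$-valued distribution, and
for fixed $t$ the number $T(s)(t)$ is continuous in each
$s_i\in C^\infty(\R^m,V_i)$. Let $\Lie_X$ act on distributions by formula
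\eqref{stokes}. Since $\Lie_X(\chi s_i)=\chi\Lie_Xs_i$ near $\supp t$, the
invariance of $\mu$ gives
\begin{equation}\label{T}
\Lie_XT(s)=\sum_{i=1}^qT(s_1,\dots,\Lie_Xs_i,\dots,s_q).
\end{equation}

\emph{Step 2. Polynomial arguments.}
Let the $s_i$ be polynomials. By \eqref{T} for $X=\partial_j$, all derivatives
of $T(s)$ of order greater than $\sum\deg s_i$ vanish. So $T(s)$ is a
polynomial. For a tuple of multiindices $\alpha=(\alpha_1,\dots,\alpha_q)$ we
can therefore define
\[
a_\alpha(v_1,\dots,v_q)=
T\Bigl(\frac{x^{\alpha_1}}{\alpha_1!}v_1,\dots,
\frac{x^{\alpha_q}}{\alpha_q!}v_q\Bigr)(0).
\]
This is an element of the finite dimensional space $H$ of multilinear maps
$V_1\times\dots\times V_q\to V$. Put $|\alpha|=\sum|\alpha_i|$. Evaluating
\eqref{T} for $X=Z$ at the origin, we get
\[
\Phi a_\alpha=|\alpha|\,a_\alpha,\quad\text{where}\quad
(\Phi a)(v_1,\dots,v_q)=A\,a(v_1,\dots,v_q)-\sum_ia(\dots,A_iv_i,\dots).
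\]
The endomorphism $\Phi$ of $H$ has finitely many eigenvalues. Hence
$a_\alpha=0$ for $|\alpha|>N$, with $N$ depending only on the bundles. Define
\begin{equation}\label{P}
P(s)=\sum_{|\alpha|\le N}
a_\alpha(\partial^{\alpha_1}s_1,\dots,\partial^{\alpha_q}s_q).
\end{equation}
By Taylor's formula, $P(s)(0)=T(s)(0)$ for all polynomial arguments. Both $P$
and $T$ satisfy \eqref{T} for $X=\partial_j$, so all derivatives of the
polynomials $P(s)$ and $T(s)$ agree at $0$ as well. Thus $P(s)=T(s)$.

\smallskip
\emph{Step 3. Approximation.}
Polynomials are dense in $C^\infty(\R^m,V_i)$. Passing to the limit in one
argument at a time, we get $P(s)=T(s)$ for all smooth $s$. Hence
$\mu(s,t)=\int\langle P(s),t\rangle$ for compactly supported sections, and $P$
commutes with Lie derivatives by \eqref{T}.

\smallskip
\emph{Step 4. Naturality.}
For $\ell$ large, $G^{\ell+}_m$ acts on $V$ and on the $N$-jets at $0$ of
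sections of the $E_i$. Up to sign, its Lie algebra acts by Lie derivatives
along vector fields vanishing at $0$. So the map
$(j_0^Ns_1,\dots,j_0^Ns_q)\mapsto P(s)(0)$ is equivariant for the Lie algebra.
It is then equivariant for the group, which retracts onto $GL^+(m,\R)$ and is
thus connected. This says that the value of \eqref{P} at a point is
independent of the oriented chart in which it is computed. Hence \eqref{P}
defines an element $P\in\N_B$, and $\mu=\lambda_P$.

We have shown that $P\mapsto\lambda_P$ is bijective, and that every element of
$\N_B$ has the form \eqref{P} with the same $N$. So $\N_B$ is finite
dimensional.
\end{proof}

\section{Proof of Theorem \ref{main}}

The idea is to look at those points of $\supp\lambda$ which have the largest
number of distinct coordinates. Near such a point $\lambda$ is a sum of
products of weakly local functionals. These products are defined on all of
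$M$, so they can be subtracted. Ordering functionals in this way is the
diagonal filtration of Gelfand and Fuks, see \cite[Chapter 2]{Fu}. For
bilinear forms, a product of integrals is subtracted in the same manner in
\cite{BBM}, using the connectedness of the complement of the diagonal.

\begin{point}\label{strata}\textbf{The strata.}
Let $\#x$ be the number of distinct coordinates of $x\in M^n$, and let $|\pi|$
be the number of blocks of a partition $\pi$. Let $C_\pi$ be the set of those
$x$ for which $x_i=x_j$ holds exactly if $i$ and $j$ lie in the same block.
The sets $C_\pi$ partition $M^n$. Each $C_\pi$ is \emph{connected}, because it
is obtained from the connected manifold $M^{|\pi|}$ by removing finitely many
closed submanifolds of codimension $m\ge2$.

A \emph{$\pi$-box} is a box whose $i$-th factor is $U_B$ for $i\in B\in\pi$,
where the open sets $U_B\cong\R^m$ are pairwise disjoint. Every point of
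$C_\pi$ has arbitrarily small neighborhoods which are $\pi$-boxes.
\end{point}

\begin{lemma}\label{box}
Let $\lambda$ be an invariant $n$-linear functional such that $\#x\le|\pi|$ on
$\supp\lambda$. For each $\pi$-box there is a unique $c\in\N_\pi$ such that
$\lambda-\lambda_c$ vanishes on this box.
\end{lemma}

\begin{proof}
We only consider sections supported in the factors of the box. Fix a block
$B\in\pi$ and all $s_i$ with $i\notin B$, and regard $\lambda$ as a functional
of $s_B$ on $U_B$. It is invariant, because a vector field with compact
support in $U_B$ kills the fixed sections. It is also weakly local. Indeed, if
$\bigcap_{i\in B}\supp s_i=\emptyset$, then every
$x\in\prod_{i=1}^n\supp s_i$ has at least two distinct coordinates in $U_B$,
and at least one in each other $U_{B'}$. So $\#x>|\pi|$, and Lemma
\ref{support} applies. By Proposition \ref{local}, this functional is
$\lambda_P$ for some $P\in\N_B$.

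The rest is linear algebra. Write $\pi=\{B_1,\dots,B_r\}$, and view $\lambda$
as an $r$-linear form on the algebraic tensor products
$W_j=\bigotimes_{i\in B_j}\Gamma_c(E_iU_{B_j})$. Choose a basis $(P_{j,a})_a$
of $\N_{B_j}$. By Proposition \ref{local} it is finite, and the
$\lambda_{P_{j,a}}$ are linearly independent on $W_j$. So there are
$w_{j,a}\in W_j$ with $\lambda_{P_{j,a}}(w_{j,a'})=\delta_{aa'}$. In its
$j$-th variable $\lambda$ is a combination of the $\lambda_{P_{j,a}}$, whose
coefficients are found by inserting the $w_{j,a}$. Expanding in one variable
after another gives
\[
\lambda(w_1,\dots,w_r)=\sum_{a_1,\dots,a_r}
\lambda(w_{1,a_1},\dots,w_{r,a_r})\prod_{j=1}^r\lambda_{P_{j,a_j}}(w_j).
\]
The right hand side has the form $\lambda_c$. The element $c$ is unique, since
its coordinates are the numbers $\lambda_c(w_{1,a_1},\dots,w_{r,a_r})$.
\end{proof}

\begin{lemma}\label{stratum}
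{\rm(a)} If $0\ne c\in\N_\pi$, then $\supp\lambda_c$ contains $C_\pi$, and all
its other points satisfy $\#x<|\pi|$.

{\rm(b)} Let $\lambda$ be an invariant $n$-linear functional such that
$\#x\le|\pi|$ on $\supp\lambda$. Then there is $c\in\N_\pi$ such that
$\supp(\lambda-\lambda_c)$ does not meet $C_\pi$.
\end{lemma}

\begin{proof}
(a) If $x_i\ne x_j$ for two indices in one block, then $x\notin\supp\lambda_c$
by the weak locality of the $\lambda_P$. So a point of $\supp\lambda_c$ either
lies in $C_\pi$ or has $\#x<|\pi|$. If a point of $C_\pi$ is outside
$\supp\lambda_c$, then $\lambda_c$ vanishes on a $\pi$-box, and $c=0$ by the
uniqueness in Lemma \ref{box}.

(b) The sets $O_c=C_\pi\setminus\supp(\lambda-\lambda_c)$, for $c\in\N_\pi$,
are open in $C_\pi$, and they cover it by Lemma \ref{box}. They are pairwise
disjoint by (a), since $O_c\cap O_{c'}$ does not meet $\supp\lambda_{c-c'}$.
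As $C_\pi$ is connected, one of them is all of $C_\pi$.
\end{proof}

\begin{point}\textbf{End of the proof.}
Let $D$ be as in Theorem \ref{main}. Starting from $\nu_n=\lambda_D$, we
construct invariant functionals $\nu_n,\dots,\nu_0$ with $\#x\le r$ on
$\supp\nu_r$. Given $\nu_r$ with $r\ge1$, apply Lemma \ref{stratum}(b) to it
for each partition $\pi$ with $r$ blocks. This gives elements
$c_\pi\in\N_\pi$, and we put
\[
\nu_{r-1}=\nu_r-\sum_{|\pi|=r}\lambda_{c_\pi}.
\]
By Lemma \ref{stratum}(a) we still have $\#x\le r$ on $\supp\nu_{r-1}$. A
point with $\#x=r$ lies in $C_\pi$ for one $\pi$ with $r$ blocks. It is
outside $\supp(\nu_r-\lambda_{c_\pi})$ by the choice of $c_\pi$, and outside
the supports of the other summands by (a). So $\#x\le r-1$ on
$\supp\nu_{r-1}$, as required.

The support of $\nu_0$ is empty, so $\nu_0=0$ by Lemma \ref{support}. Thus
$\lambda_D=\sum_\pi\lambda_{c_\pi}$, which means $D=\sum_\pi D_{c_\pi}$.

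For uniqueness, suppose that $\sum_\pi\lambda_{c_\pi}=0$ with some
$c_\pi\ne0$, and take such a $\pi$ with the largest number of blocks. By (a),
a point of $C_\pi$ lies in the support of $\lambda_{c_\pi}$ and of no other
summand, which is impossible. Finally, each $\N_\pi$ is finite dimensional by
Proposition \ref{local}.\qed
\end{point}

\section{Examples}

We close with the simplest case of the theorem, and with an example showing
what fails in dimension one.

\begin{point}\textbf{Linear operators.}
For $k=1$ there are two partitions, and the theorem reads
\[
D(s)=P_M(s)+\sum_j\Bigl(\int_M\langle\sigma_j,s\rangle\Bigr)v_j .
\]
Here $P$ is a natural operator, and $\sigma_j$ and $v_j$ are absolutely
invariant sections of $E_1^\vee M$ and $EM$. This is the formula of
\cite[4.3]{CS2}. The sum is read off from $\lambda_D$ away from the diagonal
of $M^2$, and $P$ is what remains on the diagonal.
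\end{point}

\begin{point}\textbf{Dimension one.}
The assumption $m\ge2$ entered only through the connectedness of the $C_\pi$,
and it cannot be dropped. On $M=\R$, the operator
$D(\omega)(y)=\int_{-\infty}^y\omega$ from compactly supported one-forms to
functions is continuous and commutes with Lie derivatives. The support of
$\lambda_D$ is a half plane. By Lemma \ref{stratum}(a), an almost natural
linear operator has a support which either lies in the diagonal or is the
whole plane. So $D$ is not almost natural.
\end{point}

\begin{thebibliography}{99}

\bibitem[Bauer--Bruveris--Michor]{BBM}
M. Bauer, M. Bruveris, P. W. Michor, \emph{Uniqueness of the Fisher--Rao
metric on the space of smooth densities}, Bull. London Math. Soc. \textbf{48}
(2016), 499--506; arXiv:1411.5577.

\bibitem[\v Cap--Slov\'ak 1]{CS1}
A. \v Cap, J. Slov\'ak, \emph{Infinitesimally natural operators are natural},
Differential Geom. Appl. \textbf{2} (1992), 45--55.

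\bibitem[\v Cap--Slov\'ak 2]{CS2}
A. \v Cap, J. Slov\'ak, \emph{On multilinear operators commuting with Lie
derivatives}, Ann. Global Anal. Geom. \textbf{13} (1995), 251--279;
arXiv:dg-ga/9409005.

\bibitem[Chaput et al.]{CDF}
P.-E. Chaput, D. Dos Santos Ferreira, V. F\'eray, \emph{Functionals commuting
with reparametrizations}, arXiv:2611.30506.

\bibitem[Epstein--Thurston]{ET}
D. B. A. Epstein, W. P. Thurston, \emph{Transformation groups and natural
bundles}, Proc. London Math. Soc. \textbf{38} (1979), 219--236.

\bibitem[Fuks]{Fu}
D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem[Katsylo--Timashev]{KT}
P. I. Katsylo, D. A. Timashev, \emph{Natural differential operations on
manifolds: an algebraic approach}, Mat. Sb. \textbf{199} (2008), no.~10;
arXiv:math/0607074.

\bibitem[Kirillov]{Ki}
A. A. Kirillov, \emph{Invariant operators over geometric quantities},
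J. Soviet Math. \textbf{18} (1982), 1--21.

\bibitem[Kol\'a\v r--Michor--Slov\'ak]{KMS}
I. Kol\'a\v r, P. W. Michor, J. Slov\'ak, \emph{Natural operations in
differential geometry}, Springer, Berlin, 1993.

\bibitem[Palais--Terng]{PT}
R. S. Palais, C.-L. Terng, \emph{Natural bundles have finite order}, Topology
\textbf{16} (1977), 271--277.

\bibitem[Tr\`eves]{Tr}
F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels},
Academic Press, New York, 1967.

\end{thebibliography}

\end{document}
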